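\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hpsi}{\widehat{\psi}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[LDP Laplacian for arbitrary edge probabilities]{Large deviations for the norm of the Laplacian matrix of random graphs with arbitrary edge probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_N$ be the largest eigenvalue of the Laplacian matrix of a random graph on $N$ vertices with independent edges. We show that, for arbitrary edge probabilities, $-\log\P(\lambda_N\le t)$ is a sum of two explicit entropy terms, up to factors $1\pm\eps$ in $t$ and in the value, once $t$ exceeds a constant depending only on $\eps$. This single estimate covers both tails. It implies that the upward LDP of Hazra, den Hollander and Markering for dense graphs holds without their assumptions that the reference graphon is non-negative definite and bounded away from $0$ and $1$, and that both of their LDPs extend to sparse graphs whose mean degree diverges arbitrarily slowly. The downward rate function is convex, while the upward rate function may start with a jump. We also obtain error bounds of optimal order for the entropy approximation.
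\end{abstract}
\maketitle

\section{Introduction and main results}

After a review of earlier work in Section~\ref{s:back}, we state two theorems for arbitrary edge probabilities in Section~\ref{s:arb}. Section~\ref{s:ker} introduces graphs with a reference kernel, for which Sections~\ref{s:down}--\ref{s:up} give the downward and the upward large deviation principle (LDP). Section~\ref{s:disc} comments on the assumptions, on sharpness and on the methods.

\subsection{Background}\label{s:back}

The Laplacian matrix of a graph is $L_N=D_N-A_N$, with $A_N$ the adjacency matrix and $D_N$ the diagonal matrix of degrees. Hazra, den Hollander and Markering \cite{HHM} studied $\lambda_N=\|L_N\|$ for dense inhomogeneous Erd\H{o}s-R\'enyi graphs with a reference graphon $r$. They found that $\lambda_N/N$ has downward large deviations at rate $\binom N2$ and upward large deviations at rate $N$. Their upward LDP needs $r$ to be non-negative definite, bounded away from $0$ and $1$, and the uniform limit of the edge probabilities. Both proofs use the LDP for the empirical graphon \cite{CV,DS,M}, which confines them to dense graphs. We know of no later extension of these LDPs. Gumbel fluctuations of the extreme Laplacian eigenvalues in the homogeneous dense case were recently established in \cite{CLO}.

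More is known for the adjacency matrix. Its norm was treated in \cite{CHHS} for dense inhomogeneous graphs. For the homogeneous graph $G(N,p)$, Cook and Dembo \cite{CD} obtained the lower tail for $Np\gg\log N$ and an entropy formula for the upper tail for $p\gg N^{-1/2}$. Sparser homogeneous graphs are the subject of \cite{Ba,BBG}.

Our aim is a description of both tails of $\lambda_N$ that requires no graphon, no density assumption and no regularity of the edge probabilities.

\subsection{Main theorems: arbitrary edge probabilities}\label{s:arb}

Let $N\ge2$, and let $E$ be the set of unordered pairs of vertices in $[N]=\{1,\dots,N\}$. For $e=\{i,j\}$, let $b_e\in\R^N$ be the difference of the $i$-th and $j$-th basis vectors, and put
\[
L(q)=\sum_{e\in E}q_e\,b_eb_e^{\mathsf T},\qquad q\in[0,1]^E.
\]
Note that $\|L(q)\|$ is convex and non-decreasing in $q$, and is at least the largest degree $\max_i\sum_jq_{ij}$. Under $\P_q$, the edge indicators $A=(A_e)_{e\in E}$ are independent with means $q_e$. We fix an arbitrary $p\in[0,1]^E$ and write $\P=\P_p$ and $\lambda_N=\|L(A)\|$. The relative entropy of $\P_q$ with respect to $\P_p$ is
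\[
H(q)=H(q\mid p)=\sum_{e\in E}\cR(q_e\mid p_e),\qquad \cR(a\mid b)=a\log\tfrac ab+(1-a)\log\tfrac{1-a}{1-b}\in[0,\infty].
\]
For $\emptyset\ne S\subset[N]$, let $\|L(q)\|_S$ be the norm of the principal submatrix of $L(q)$ indexed by $S$. With $\inf\emptyset=\infty$, define
\[
\Psi^-(t)=\inf\{H(q)\colon\|L(q)\|\le t\},\qquad \Psi^+_S(t)=\inf\{H(q)\colon\|L(q)\|_S\ge t\},
\]
abbreviate $\Psi^+=\Psi^+_{[N]}$, and put
\[
\Xi(t)=\max_{\pi}\sum_{S\in\pi}\e^{-\Psi_S^+(t)},
\]
where $\pi$ runs over all families of disjoint non-empty subsets of $[N]$. Thus $\Psi^-$ is the cost of lowering the mean Laplacian. The quantity $\Xi$ counts the disjoint places where a large eigenvalue can be created, each weighted by its cost. Both are non-increasing in $t$, and
\begin{equation}\label{xi}
\e^{-\Psi^+(t)}\le\Xi(t)\le N\e^{-\Psi^+(t)}.
\end{equation}

\begin{theorem}{\bf [Entropy formula]}\label{t:main}
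For every $\eps\in(0,1)$ there is a $t_0(\eps)$ such that, for all $N$, all $p\in[0,1]^E$ and all $t\ge t_0(\eps)$,
\begin{equation}\label{main}
(1-\eps)\Psi^-(t)+\Xi\big((1+\eps)t\big)\le-\log\P(\lambda_N\le t)\le\Psi^-\big((1-\eps)t\big)+\Xi\big((1-\eps)t\big).
\end{equation}
\end{theorem}

The upper tail is contained in this statement. Indeed, $\frac12\min\{1,z\}\le1-\e^{-z}\le z$ for $z\ge0$, while $\Psi^-(t)=0$ for $t\ge\|L(p)\|$ and $\Xi(t)\ge1$ for $t\le\|L(p)\|$. Hence
\[
\tfrac12\min\big\{1,\Xi\big((1+\eps)t\big)\big\}\le\P(\lambda_N>t)\le\Xi\big((1-\eps)t\big).
\]

The next theorem allows errors that depend on $N$, and in return has much smaller shifts in $t$.

\begin{theorem}{\bf [Error bounds]}\label{t:err}
For all $N$, all $p\in[0,1]^E$ and all $t\ge16$,
\begin{align}
\Psi^-(t)&\le-\log\P(\lambda_N\le t)\le\Psi^-\big(t-16\sqrt t\,\big)+\tfrac N{16},\label{errd}\\
(1-N^{-2})\,\Psi^+\big(t-4\sqrt{t\log N}\,\big)&\le-\log\P(\lambda_N\ge t)\le\Psi^+\big(t+16\sqrt t\,\big)+\log2.\label{erru}
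\end{align}
\end{theorem}

Theorems~\ref{t:main}--\ref{t:err} are proved in Section~\ref{s:pf}.

\subsection{Reference kernels and graphon operators}\label{s:ker}

A \emph{kernel} is a symmetric integrable function $h\colon[0,1]^2\to[0,\infty)$. Its degree function is $d_h(x)=\int\dd y\,h(x,y)$, and $\cT_h$ is the integral operator with kernel $h$. Put
\begin{equation}\label{norm}
\|\cL_h\|=\sup\Big\{\tfrac12\int\dd x\,\dd y\,h(x,y)[u(x)-u(y)]^2\colon u\in L^\infty,\ \|u\|_2\le1\Big\}\in[0,\infty].
\end{equation}
When $d_h$ is bounded, this is the norm of the operator $\cL_hu=d_hu-\cT_hu$ on $L^2([0,1])$.

A \emph{block kernel} is constant on the squares of the grid of mesh $1/N$ and vanishes on the diagonal squares. We identify it with the vector of its values, indexed by $E$. For such $h$, the operator $\cL_h$ acts as $L(h)/N$ on block-constant functions, and as multiplication by $d_h$ on their orthogonal complement. Hence $\|\cL_h\|=\|L(h)\|/N$, and the supremum in \eqref{norm} is attained at a block-constant $u$.

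In Sections~\ref{s:down}--\ref{s:up} we take
\[
p=\rho_Nr_N,\qquad s_N=N\rho_N,\qquad C_r=\|\cL_r\|,
\]
where the $r_N$ are block kernels that approximate a \emph{reference kernel} $r$. We are either in the \emph{dense} regime ($\rho_N\equiv1$, $r\le1$) or in the \emph{sparse} regime ($\rho_N\to0$, $r$ possibly unbounded). Define
\[
\begin{array}{lll}
\text{dense:}&\Lambda(b,\theta)=\log(1-b+b\e^\theta),&\cR_*(a\mid b)=\cR(a\mid b),\\[2pt]
\text{sparse:}&\Lambda(b,\theta)=b(\e^\theta-1),&\cR_*(a\mid b)=a\log\frac ab-a+b,
\end{array}
\]
with $\cR(a\mid b)=\infty$ for $a>1$. In both regimes $\cR_*(a\mid b)=\sup_{\theta\in\R}[\theta a-\Lambda(b,\theta)]$. Put $I_r(h)=\int_{[0,1]^2}\cR_*(h\mid r)$.

\subsection{Main theorems: downward large deviations}\label{s:down}

We assume that $\cR_*(0\mid r)$ is integrable and that
\begin{equation}\label{D}
a_N:=\frac1{\rho_N}\log\frac1{1-\rho_Nr_N}\longrightarrow\cR_*(0\mid r)\quad\text{in }L^1([0,1]^2).
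\end{equation}
In the dense regime this says that $\log(1-r_N)\to\log(1-r)$ in $L^1$. In the sparse regime it holds when $r_N\to r$ in $L^1$ and the edge probabilities stay away from $1$.

\begin{theorem}{\bf [Downward LDP]}\label{t:down}
Subject to \eqref{D} and $s_N\to\infty$, for every $\beta\ge0$,
\[
\lim_{N\to\infty}\frac1{\rho_N\binom N2}\log\P(\lambda_N/s_N\le\beta)=-\psi_r(\beta),\qquad\psi_r(\beta)=\inf_{h\colon\|\cL_h\|\le\beta}I_r(h).
\]
\end{theorem}

\begin{theorem}{\bf [Properties of the rate function]}\label{t:pdown}
Suppose that $\cR_*(0\mid r)$ is integrable. Then $\psi_r$ is finite, continuous and convex on $[0,\infty)$. It is positive, strictly decreasing and strictly convex on $[0,C_r)$, and vanishes on $[C_r,\infty)$. For each $\beta$ the minimiser is unique up to null sets.
\end{theorem}

These two theorems are proved in Section~\ref{s:pfdown}.

\subsection{Main theorems: upward large deviations}\label{s:up}

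We assume that $r\in L^2$, that $d_r$ is bounded, and that
\begin{equation}\label{U}
\|r_N-r\|_2\to0,\qquad\delta_N:=\esssup_x\,\essinf_{x'}\|r_N(x,\cdot)-r(x',\cdot)\|_1\to0.
\end{equation}
The second condition says that every row of $r_N$ is close to some row of $r$. Stochastic block models are allowed, and so are kernels that take the values $0$ and $1$. Define
\[
J_r(x,\beta)=\sup_{\theta\ge0}\Big[\theta\beta-\int\dd y\,\Lambda(r(x,y),\theta)\Big],\qquad\hpsi_r(\beta)=\essinf_xJ_r(x,\beta).
\]
The function $\hpsi_r\colon[0,\infty)\to[0,\infty]$ is non-decreasing.

\begin{theorem}{\bf [Upward LDP]}\label{t:up}
Subject to \eqref{U}:\\
(i) Suppose that $(\log N)/s_N\to\kappa\in[0,\infty)$. At every continuity point $\beta>C_r$ of $\hpsi_r$,
\begin{align}
\lim_{N\to\infty}s_N^{-1}\log\P(\lambda_N/s_N\ge\beta)&=-\big[\hpsi_r(\beta)-\kappa\big]_+,\label{up1}\\
\lim_{N\to\infty}s_N^{-1}\log\big[-\log\P(\lambda_N/s_N\le\beta)\big]&=\kappa-\hpsi_r(\beta).\label{up2}
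\end{align}
At any other $\beta>C_r$, all limit points lie between the values obtained from $\hpsi_r(\beta-)$ and $\hpsi_r(\beta+)$.\\
(ii) Suppose that $1\le s_N=o(\log N)$ and $r\ne0$. Put $\tau_N=\log N/\log(s_N^{-1}\log N)$. For every $\beta>0$,
\[
\P(\lambda_N/\tau_N\ge\beta)=N^{-[\beta-1]_++o(1)},\qquad-\log\P(\lambda_N/\tau_N\le\beta)=N^{1-\beta+o(1)}.
\]
\end{theorem}

\begin{theorem}{\bf [Properties of the rate function]}\label{t:pup}
Subject to \eqref{U}:\\
(i) $C_r\ge\|d_r\|_\infty$, and $\hpsi_r(C_r)>0$ whenever this inequality is strict.\\
(ii) In the sparse regime, $\hpsi_r(\beta)=\cR_*(\beta\mid\|d_r\|_\infty)$ for $\beta\ge\|d_r\|_\infty$.\\
(iii) In the dense regime with all $p_e\ge\delta$ for a fixed $\delta>0$, the function $\hpsi_r$ is continuous and strictly increasing on $[\|d_r\|_\infty,1]$, and vanishes at the left endpoint. Moreover, \eqref{up1} holds for all $\beta\in(C_r,1]$, and also for $\beta=C_r$ when $C_r=\|d_r\|_\infty$.
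\end{theorem}

These two theorems are proved in Section~\ref{s:pfup}.

\subsection{Discussion}\label{s:disc}
$\mbox{}$

\medskip\noindent{\bf 1.} The two LDPs of \cite{HHM} are special cases of the dense regime. For the downward LDP, Theorem~\ref{t:down} drops all conditions on $\log r$ and $\log r_N$. For the upward LDP, uniform convergence implies \eqref{U} and makes the essential infimum an infimum, while non-negative definiteness gives $C_r=\|d_r\|_\infty$. So Theorem~\ref{t:pup}(iii) applies, endpoints included. Theorem~\ref{t:pdown} settles the convexity of $\psi_r$, which is left open in \cite[Section 1.6]{HHM}.

\medskip\noindent{\bf 2.} Without non-negative definiteness the picture changes. For $r(x,y)=\frac12-\frac14\cos(2\pi(x-y))$ in the dense regime, $d_r\equiv\frac12$ and $C_r=\frac58$. Then $\lambda_N/N\to\frac58$ in probability, yet $\hpsi_r(\frac58)>0$. An excess of any fixed size has a cost bounded away from zero, because one degree must first climb from $N/2$ to $5N/8$. In particular, the identity $\hpsi_r(C_r)=0$ in \cite{HHM} requires $C_r=\|d_r\|_\infty$.

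\medskip\noindent{\bf 3.} Neither $t\ge t_0$ nor $s_N\to\infty$ can be dropped. A single edge forces $\lambda_N\ge2$. So, if $s_N\equiv s$ and $0<\beta s<2$, then the limit in Theorem~\ref{t:down} is $-\psi_r(0)$ instead of $-\psi_r(\beta)$. The second condition in \eqref{U} cannot simply be dropped either: in the dense regime, setting one row of $r_N$ equal to $1$ preserves the $L^2$-limit and forces $\lambda_N=N$.

\medskip\noindent{\bf 4.} The order $\sqrt t$ in \eqref{errd} is optimal. Take $p\equiv\frac12$. By symmetry and convexity, $\Psi^-(t)=\binom N2\cR(t/N\mid\frac12)$ for $0\le t\le N/2$. By the semicircle law and concentration of the spectral measure \cite{GZ}, there is a $c>0$ such that, for large $N$ and outside an event of probability $\e^{-cN^2}$, the matrix $A_N$ has at least $2cN$ eigenvalues below $-\frac12\sqrt N$. If also $\lambda_N\le t$, then at least $2cN$ vertices have degree at most $t-\frac12\sqrt N$. Otherwise some unit combination $u$ of the corresponding eigenvectors would vanish at all such vertices, giving $\langle u,L_Nu\rangle>t$. The mean degree is therefore at most $t-c\sqrt N$, and Chernoff's bound for the number of edges yields
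\[
\P(\lambda_N\le t)\le\e^{-cN^2}+\exp\big[-\Psi^-(t-c\sqrt N+1)\big].
\]
Together with \eqref{errd}, this shows that, for $\beta<\frac12$ close to $\frac12$,
\[
-\log\P(\lambda_N\le\beta N)-\tbinom N2\cR(\beta\mid\tfrac12)\asymp N^{3/2}.
\]
The same graph shows that the order $\sqrt{t\log N}$ in \eqref{erru} is optimal. Pinsker's inequality gives $\Psi^+(\frac N2+z)\ge z^2/4N$ for $z\ge0$, whereas the largest degree typically exceeds $\frac N2$ by order $\sqrt{N\log N}$.

\medskip\noindent{\bf 5.} Several ingredients come from elsewhere. The first inequality in \eqref{errd} is the convexity bound of Csisz\'ar \cite{Cs}, applied to matrix norms in \cite{CD}. Discretising eigenvectors and summing over connected sets is in the tradition of \cite{FKS,BL}. The random tilt in the proof of \eqref{erru} is a discrete form of the F\"ollmer drift; see \cite{Le}. The second inequality in \eqref{errd} rests on the interlacing families of \cite{MSS}, in the two-sided form of \cite{KLS}. Lemma~\ref{l:ball} turns that existence theorem into a probability bound. Small-ball inequalities for discrepancy problems are also developed in \cite{AS}, and we claim no priority for that lemma. Theorem~\ref{t:main} and the LDPs do not depend on it.

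\medskip\noindent{\bf 6.} We do not know the best dependence of $t_0$ on $\eps$. Nor do we address the finer scaling of the rate functions near $C_r$, for which we refer to \cite{HHM}.

\section{Proof of theorems for arbitrary edge probabilities}\label{s:pf}

Section~\ref{s:tilt} collects three changes of measure. Section~\ref{s:wit} shows that a large eigenvalue always has a simple connected witness. The two theorems are proved in Sections~\ref{s:pfmain}--\ref{s:pferr}.

\subsection{Tilting}\label{s:tilt}

The \emph{tilt} of $p$ by $\theta\in\R^E$ is the vector with entries $p_e\e^{\theta_e}/(1-p_e+p_e\e^{\theta_e})$. We use the Gibbs variational formula
\begin{equation}\label{gibbs}
H(q)=\sup_{\theta\in\R^E}\big[\langle\theta,q\rangle-\log\EE\,\e^{\langle\theta,A\rangle}\big],
\end{equation}
in which the supremum is attained at $\theta$ when $q$ is the tilt by $\theta$. By compactness and lower semi-continuity, the infima defining $\Psi^-$ and $\Psi_S^+$ are attained when finite.

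\begin{lemma}\label{l:conv}
$-\log\P(\lambda_N\le t)\ge\Psi^-(t)$ for all $t$.
\end{lemma}

\begin{proof}
Suppose that $F=\{\lambda_N\le t\}$ has positive probability, and put $q=\EE[A\mid F]$. By convexity, $\|L(q)\|\le t$. By Jensen's inequality, $\log\EE\,\e^{\langle\theta,A\rangle}\ge\log\P(F)+\langle\theta,q\rangle$ for all $\theta$. Hence \eqref{gibbs} gives $H(q)\le-\log\P(F)$.
\end{proof}

\begin{lemma}\label{l:dual}
Let $x\in\R$ and $y>0$ satisfy $\Psi^-(x-y)<\infty$. There are a matrix $Z\succeq0$ and a $q\le p$, with $\P_q$ equivalent to $\P$, such that $\|L(q)\|\le x$ and
\[
H(q)+y\tr Z\le\Psi^-(x-y),\qquad\log\frac{\dd\P}{\dd\P_q}=\tr\big(Z[L(A)-L(q)]\big)-H(q).
\]
\end{lemma}

\begin{proof}
For $Z\succeq0$, put $g(Z)=-x\tr Z-\log\EE\,\e^{-\tr(ZL(A))}$. By \eqref{gibbs}, $g(Z)\le H(q')+(\|L(q')\|-x)\tr Z$ for every $q'$. Hence
\[
g(Z)\le\Psi^-(x-y)-y\tr Z,
\]
and $g$ attains its maximum at some $Z$. Let $q$ be the tilt of $p$ by $\theta_e=-\langle b_e,Zb_e\rangle\le0$. The gradient of $g$ at $Z$ is $L(q)-xI$. Optimality on the cone gives $L(q)\preceq xI$ and $\tr(ZL(q))=x\tr Z$. The equality case of \eqref{gibbs} now reads $g(Z)=H(q)$, and both displayed claims follow.
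\end{proof}

\begin{lemma}\label{l:one}
Let $X=\sum_ec_eA_e$ with $c_e\in[0,2]$. Let $t,y>0$ satisfy $\zeta:=2(t+2y)/y^2\le\frac12$. If $H(q)<\infty$ and $\EE_qX\ge t+4y$, then
\[
\P(X\le t)\le\zeta\qquad\text{or}\qquad\P(X>t)\ge\frac12\Big(\frac{t+2y}{t+y}\Big)^{y/2}\e^{-H(q)}.
\]
\end{lemma}

\begin{proof}
Under any product law, the variance of $X$ is at most twice its mean. If $\EE X\ge t+y$, then Chebyshev's inequality gives the first alternative.

Suppose that $\EE X<t+y$. Since $\P_q\ll\P$, we have $\P(X\ge t+4y)>0$. So there is a $\theta>0$ such that the tilt $q'$ of $p$ by $(\theta c_e)$ has $\EE_{q'}X=t+2y$. From $q'\le\e^{2\theta}p$ we get $\e^{2\theta}\ge(t+2y)/(t+y)$. By Chebyshev's inequality, $\P_{q'}(t+y<X<t+3y)\ge\frac12$. Therefore, by \eqref{gibbs},
\[
\P(X>t)\ge\tfrac12\,\e^{-\theta(t+3y)}\,\EE\,\e^{\theta X}\ge\tfrac12\,\e^{\theta y-H(q)}.\qedhere
\]
\end{proof}

\subsection{Local witnesses}\label{s:wit}

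\begin{lemma}\label{l:round}
Let $M\ge6$ and $K=\lceil M\e^M\rceil+1$. Let $G$ be a graph with Laplacian matrix $L$ and $\lambda=\|L\|$. There is a non-zero integer vector $w$ with $\|w\|_\infty\le K$, whose support induces a connected subgraph of $G$, such that $\langle w,Lw\rangle\ge(1-\frac4M)\lambda\|w\|^2$.
\end{lemma}

\begin{proof}
Let $u$ be a unit eigenvector for $\lambda$, and let $\xi$ be uniform on $[0,M)$. For $k\in\mathbb Z$, let $u^k$ be the restriction of $u$ to the window $\{i\colon\log|u_i|\in[\xi+kM,\xi+(k+1)M)\}$. Then $\sum_k\|u^k\|^2=1$ and
\[
\sum_k\langle u^k,Lu^k\rangle\ge\lambda-2\sum|u_iu_j|,
\]
where the last sum is over the edges of $G$ that join different windows. An edge with $u_iu_j\ne0$ does so with probability at most $|\log|u_i/u_j||/M$. Moreover, $2ab|\log(a/b)|\le a^2+b^2$ for $a,b>0$. The expected loss is thus at most $M^{-1}\sum_iL_{ii}u_i^2\le\lambda/M$. Hence some $v=u^k\ne0$ satisfies $\langle v,Lv\rangle\ge(1-\frac1M)\lambda\|v\|^2$.

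Rescale $v$ so that its non-zero entries have modulus in $[M,M\e^M]$, and round them to nearest integers. The resulting $w$ has $\|w-v\|\le\|v\|/2M$. So
\[
\frac{\|L^{1/2}w\|}{\|w\|}\ge\sqrt\lambda\;\frac{1-\frac1M-\frac1{2M}}{1+\frac1{2M}}\ge\sqrt\lambda\,\Big(1-\frac2M\Big).
\]
Both $\langle w,Lw\rangle$ and $\|w\|^2$ are additive over the components of the subgraph induced by the support of $w$. Restrict $w$ to a component with the largest ratio.
\end{proof}

\begin{lemma}\label{l:wit}
Let $\eps\in(0,1)$, let $t$ be large enough in terms of $\eps$ only, and put $x=(1-\eps)t$. There is a finite family of increasing events $B_\alpha$, with associated non-empty sets $S_\alpha\subset[N]$, such that:\\
(a) $B_\alpha$ depends only on the pairs that meet $S_\alpha$, and $\{\lambda_N\ge t\}\subset\bigcup_\alpha B_\alpha$.\\
(b) If $\|L(q)\|\le x$, then $\sum_{\alpha\colon S_\alpha\ni i}\P_q(B_\alpha)\le\eps/2$ for every $i\in[N]$.\\
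(c) If moreover $q\le p$, then $\sum_\alpha\P_q(B_\alpha)\le(\eps/2)\,\Xi(x)$.
\end{lemma}

\begin{proof}
The proof has three steps. Put $M=6/\eps$ and $y=t/M$, and take $K$ from Lemma~\ref{l:round}.

\medskip\noindent{\bf 1.} An index is a pair $\alpha=(T,w)$, where $w\ne0$ is an integer vector with $\|w\|_\infty\le K$ and $T\subset E$ is a tree spanning the support $S=S_\alpha$ of $w$. Put $c_e=\langle b_e,w\rangle^2/\|w\|^2$. Then $c_e\le4K^2/|S|$, and $c_e=0$ unless $e$ meets $S$. Define
\[
B_\alpha=\{A_e=1\ \forall\,e\in T\}\cap\Big\{\sum_{e\notin T}c_eA_e\ge x+y\Big\}.
\]
For large $t$ we have $\sum_{e\in T}c_e\le4K^2\le y$. Since $x+2y=(1-\frac4M)t$, Lemma~\ref{l:round} gives (a).

\medskip\noindent{\bf 2.} Let $\|L(q)\|\le x$ and $X=\sum_{e\in E}c_eA_e$, so that $\EE_qX\le x$. Suppose that $\P_q(X\ge x+y)>0$. Then there is a $\theta\ge0$ such that the tilt $q'$ of $q$ by $(\theta c_e)$ has $\EE_{q'}X=x$. Changing measure and applying Bernstein's inequality, we get
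\[
\P_q(X\ge x+y)\le\e^{-H(q'\mid q)}\,\P_{q'}(X\ge x+y)\le\e^{-H(q'\mid q)}\,\e^{-ct|S|},\qquad c=\frac1{8K^2M^2}.
\]
Note that $\|L(q')\|_S\ge x$. If $q\le p$, then $H(q'\mid q)\ge H(q'\vee p\mid p)\ge\Psi^+_S(x)$, because $\cR(a\mid\cdot)$ is non-increasing on $[0,a]$. Put
\[
m(S)=\e^{-ct|S|}\sum_{(T,w)\colon S_{(T,w)}=S}\ \prod_{e\in T}q_e.
\]
By independence, $\sum_{\alpha\colon S_\alpha=S}\P_q(B_\alpha)$ is at most $m(S)$, and it is at most $m(S)\e^{-\Psi_S^+(x)}$ when $q\le p$.

There are at most $4^{k-1}$ rooted plane trees with $k$ vertices. All degrees of $q$ are at most $t$, so the embeddings of each such tree with the root at $i$ have total weight at most $t^{k-1}$. At most $(2K)^k$ vectors $w$ have a given support of size $k$. Hence, for large $t$,
\begin{equation}\label{count}
\sum_{S\ni i}|S|\,m(S)\le\sum_{k\ge1}k\big(8Kt\,\e^{-ct}\big)^k\le\frac\eps2.
\end{equation}
This proves (b).

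\medskip\noindent{\bf 3.} List the non-empty sets $S$ in decreasing order of $W(S)=\e^{-\Psi_S^+(x)}/|S|$. Go through the list, and keep a set when it is disjoint from all sets kept earlier. Let $\pi$ be the resulting family. Every $S$ meets some $S'\in\pi$ with $W(S')\ge W(S)$. So, by \eqref{count},
\[
\sum_S|S|\,m(S)W(S)\le\sum_{S'\in\pi}W(S')\sum_{i\in S'}\sum_{S\ni i}|S|\,m(S)\le\frac\eps2\sum_{S'\in\pi}\e^{-\Psi_{S'}^+(x)}.
\]
This proves (c).
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{s:pfmain}

\subsubsection{Upper bound}
Let $\eps<\frac13$. We prove the second inequality in \eqref{main} with $3\eps$ in place of $\eps$, and may assume that $\Psi^-((1-3\eps)t)<\infty$. Take $q$ and $Z$ from Lemma~\ref{l:dual} with $x=(1-2\eps)t$ and $y=\eps t$. With the events of Lemma~\ref{l:wit}, put $F=\bigcap_\alpha B_\alpha^c\subset\{\lambda_N<t\}$. By Harris' inequality \cite{Ha}, decreasing events are positively correlated under a product law. Since $\P_q(B_\alpha)\le\frac12$, we get
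\begin{equation}\label{harris}
-\log\P_q(F)\le2\sum_\alpha\P_q(B_\alpha)\le\Xi\big((1-\eps)t\big).
\end{equation}

Next we show that conditioning on $F$ hardly lowers the edge probabilities. Fix $e\in E$, and let $q^e$ be $q$ with the entry $q_e$ replaced by $1$. For large $t$, $\|L(q^e)\|\le\|L(q)\|+2\le(1-\eps)t$. Write $F=F_1\cap F_2$, where $F_1$ collects the indices with $S_\alpha\cap e=\emptyset$ and $F_2$ the others. The event $F_1$ does not depend on $A_e$. By Harris' inequality and Lemma~\ref{l:wit}(b),
\[
\P_{q^e}(F)\ge\P_q(F_1)\,\P_{q^e}(F_2)\ge(1-\eps)\,\P_q(F).
\]
Thus $\EE_q[A_e\mid F]\ge(1-\eps)q_e$. Since $\langle b_e,Zb_e\rangle\ge0$, Jensen's inequality and Lemma~\ref{l:dual} give
\[
\log\frac{\P(F)}{\P_q(F)}\ge\EE_q\Big[\log\frac{\dd\P}{\dd\P_q}\,\Big|\,F\Big]\ge-H(q)-\eps\tr(ZL(q))\ge-H(q)-\eps t\tr Z\ge-\Psi^-\big((1-3\eps)t\big).
\]
Combine this with \eqref{harris} and the monotonicity of $\Xi$.

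\subsubsection{Lower bound}
It suffices to prove
\begin{equation}\label{low}
-\log\P(\lambda_N\le t)\ge\eps^{-1}\,\Xi\big((1+\eps)t\big),
\end{equation}
because a convex combination of \eqref{low} and Lemma~\ref{l:conv} is the first inequality in \eqref{main}.

Let $\pi$ attain $\Xi((1+\eps)t)$, and discard its sets of infinite cost. For $S\in\pi$, let $q^S$ attain $\Psi^+_S((1+\eps)t)$. Choose a unit vector $u^S$ supported in $S$ such that
\[
\mu_S:=\sum_ec_e^Sq_e^S\ge(1+\eps)t,\qquad c^S_e=\langle b_e,u^S\rangle^2\in[0,2].
\]
Different sets in $\pi$ may share edges, and we remove this dependence by thinning. Select each $S\in\pi$ independently with probability $\eps/8$. For a selected $S$, let $E_S$ consist of the pairs that meet $S$ and no other selected set, and put $X_S=\sum_{e\in E_S}c_e^SA_e$. For a fixed selection, the $X_S$ are independent and $X_S\le\lambda_N$.

A pair that meets $S$ meets at most one other set in $\pi$. So, given that $S$ is selected, the expectation of $\mu_S-\EE_{q^S}X_S$ is at most $\eps\mu_S/8$. By Markov's inequality, with conditional probability at least $\frac12$,
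\begin{equation}\label{good}
\EE_{q^S}X_S\ge(1-\tfrac\eps4)\mu_S\ge(1+\tfrac\eps2)t.
\end{equation}
Hence there is a selection for which the family $\pi'$ of selected sets satisfying \eqref{good} has
\[
\sum_{S\in\pi'}\e^{-H(q^S)}\ge\tfrac\eps{16}\,\Xi\big((1+\eps)t\big).
\]
Apply Lemma~\ref{l:one} with $y=\eps t/8$. As $t\to\infty$, $\zeta$ tends to $0$ and the prefactor in the second alternative diverges. Also $-\log\P(X_S\le t)\ge\P(X_S>t)$. So, for $t$ large in terms of $\eps$, either alternative gives
\[
-\log\P(X_S\le t)\ge16\,\eps^{-2}\,\e^{-H(q^S)},\qquad S\in\pi'.
\]
Summing over $\pi'$ and using independence, we obtain \eqref{low}.\qed

\subsection{Proof of Theorem~\ref{t:err}}\label{s:pferr}

\subsubsection{Lower tail}
Order the set $E$ and put $Y=L(A)-L(q)$. For a possible outcome $\omega$ of an initial segment of the $A_e$, define
\[
f_\omega(z)=\EE_q[\det(z^2I-Y^2)\mid\omega].
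\]
We use the following facts from \cite[Proposition 3.3, proof of Proposition 4.1, Proposition 5.4]{KLS}, which hold for any centred sum of rank-one positive semi-definite matrices with independent finitely supported coefficients. Every $f_\omega$ is real-rooted. The polynomials of the one-step extensions of $\omega$ have a common interlacing. The largest root of $f_\emptyset$ is at most $4\sigma$, where $\sigma^2=\|\sum_eq_e(1-q_e)(b_eb_e^{\mathsf T})^2\|$.

\begin{lemma}\label{l:ball}
If $t>0$ and $\|L(q)\|\le t$, then $\P_q(\|Y\|<8\sqrt t)\ge\e^{-N/16}$.
\end{lemma}

\begin{proof}
Put $y=8\sqrt t$. Call $\omega$ \emph{good} when all roots of $f_\omega$ are less than $y$. We claim that $g_\omega=f_\omega(y)\mathbf 1\{\omega\text{ good}\}\ge0$ is a submartingale.

Only good $\omega$ need to be checked. By common interlacing, some number $z_*$ lies between the two largest roots of $f_{\omega'}$ for every extension $\omega'$. Then $f_{\omega'}(z_*)\le0$ for each $\omega'$, so $f_\omega(z_*)\le0$, and therefore $z_*<y$. An extension that is not good thus has exactly one root in $[y,\infty)$, and so $f_{\omega'}(y)\le0$. It follows that $g_{\omega'}\ge f_{\omega'}(y)$ for every extension. Averaging over $\omega'$ proves the claim.

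Since $(b_eb_e^{\mathsf T})^2=2b_eb_e^{\mathsf T}$, we have $\sigma^2\le2t$. The polynomial $f_\emptyset$ is even and monic, so $f_\emptyset(z)=\prod_{k=1}^N(z^2-z_k^2)$ with $z_k^2\le32t=y^2/2$. In particular, $\emptyset$ is good. Comparing coefficients, we find
\[
\sum_kz_k^2=\EE_q\tr Y^2\le4\sum_eq_e\le2Nt.
\]
A complete outcome is good exactly when $\|Y\|<y$, in which case $g_\omega\le y^{2N}$. Consequently,
\[
\P_q(\|Y\|<y)\ge\frac{f_\emptyset(y)}{y^{2N}}\ge\exp\Big(-\frac2{y^2}\sum_kz_k^2\Big)\ge\e^{-N/16}.\qedhere
\]
\end{proof}

The first inequality in \eqref{errd} is Lemma~\ref{l:conv}. For the second, we may assume that its right-hand side is finite. Apply Lemma~\ref{l:dual} with $y=8\sqrt t$ and $x=t-y$. On the event $\{\|Y\|<y\}$ we have $\lambda_N\le t$ and
\[
\log\frac{\dd\P}{\dd\P_q}\ge-H(q)-y\tr Z\ge-\Psi^-(t-2y).
\]
Lemma~\ref{l:ball} now gives the claim.

\subsubsection{Upper tail}
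For the second inequality in \eqref{erru}, let $q$ attain $\Psi^+(t+16\sqrt t)$ and let $u$ be a unit top eigenvector of $L(q)$. Apply Lemma~\ref{l:one} to $X=\langle u,L(A)u\rangle\le\lambda_N$ with $y=4\sqrt t\le t$. Both alternatives give $\P(X>t)\ge\frac12\e^{-H(q)}$.

For the first inequality, put $y=4\sqrt{t\log N}$. We may assume that $y\le t$ and $\P(\lambda_N\ge t)>0$. Let $\nu=\P(\,\cdot\mid\lambda_N\ge t)$, and define the random vector $q$ by $q_e=\nu(A_e=1\mid A_{e'},\,e'<e)$. The chain rule for relative entropy gives
\[
-\log\P(\lambda_N\ge t)=\EE_\nu H(q)\ge\nu\big(\|L(q)\|\ge t-y\big)\,\Psi^+(t-y).
\]
Under $\nu$, the matrix $Y=L(A)-L(q)$ is the final value of a martingale with increments of norm at most $2$ and with predictable quadratic variation $V\preceq2L(q)$. If $\|L(q)\|<t-y$, then $\lambda_{\max}(Y)\ge y$ and $\|V\|\le2t$. By the matrix Freedman inequality \cite[Theorem 1.2]{Tr}, this has $\nu$-probability at most
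\[
N\exp\Big(-\frac{y^2/2}{2t+2y/3}\Big)\le N\exp\Big(-\frac{3y^2}{16t}\Big)=N^{-2}.
\]
This completes the proof.\qed

\section{Proof of theorems for downward LDP}\label{s:pfdown}

We begin with the rate function, because its continuity is needed for the LDP.

\subsection{Proof of Theorem~\ref{t:pdown}}

Replacing $h$ by $h\wedge r$ does not increase $\|\cL_h\|$, and it strictly lowers $I_r(h)$ unless $h\le r$. So we may minimise over
\[
\mathcal K_\beta=\{0\le h\le r\colon\|\cL_h\|\le\beta\}.
\]
By \eqref{norm}, this set is convex and weakly closed in $L^1$. It is uniformly integrable, and hence weakly compact. For $h\le r$ we have $0\le\cR_*(h\mid r)\le\cR_*(0\mid r)$ and
\begin{equation}\label{sup}
I_r(h)=\sup_\theta\int_{[0,1]^2}[\theta h-\Lambda(r,\theta)],
\end{equation}
where $\theta$ runs over the bounded non-positive measurable functions. To see this, truncate the pointwise optimiser and use monotone convergence. Thus $I_r$ is finite, weakly lower semi-continuous and strictly convex on $\mathcal K_\beta$, and has a unique minimiser $h_\beta$.

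Convexity of $I_r$ and of $h\mapsto\|\cL_h\|$ makes $\psi_r$ convex, and hence continuous on $(0,\infty)$. As $\beta\downarrow0$, weak limit points of $h_\beta$ lie in $\mathcal K_0=\{0\}$, which gives continuity at $0$.

We have $\psi_r(\beta)=0$ if and only if $h_\beta=r$, that is, $\beta\ge C_r$. Moreover, $\psi_r(2k)\le I_r(r\wedge k)\to0$ as $k\to\infty$. A non-negative convex function that tends to zero is strictly decreasing where it is positive. Distinct values of $\beta$ in $[0,C_r)$ therefore have distinct minimisers, and strict convexity of $\psi_r$ follows from that of $I_r$.\qed

\subsection{Proof of Theorem~\ref{t:down}}

Since $r_N=\rho_N^{-1}(1-\e^{-\rho_Na_N})\le a_N$, assumption \eqref{D} implies $r_N\to r$ in $L^1$. Put
\[
I_N(h)=\rho_N^{-1}\int_{[0,1]^2}\cR(\rho_Nh\mid\rho_Nr_N),\qquad\Lambda_N(b,\theta)=\rho_N^{-1}\log\big(1+\rho_Nb(\e^\theta-1)\big).
\]
Then $\Psi^-(\beta s_N)=\frac12N^2\rho_N\psi_N(\beta)$, where $\psi_N(\beta)$ is the minimum of $I_N(h)$ over the block kernels $h\le r_N$ with $\|\cL_h\|\le\beta$. We show that $\psi_N(\beta)\to\psi_r(\beta)$.

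\subsubsection{Upper bound}
Let $\bar h_N$ be the average of $h_\beta$ over the squares of the grid, and put $h_N=\bar h_N\wedge r_N$. Testing \eqref{norm} on block-constant functions gives $\|\cL_{h_N}\|\le\|\cL_{h_\beta}\|\le\beta$. Also $h_N\to h_\beta$ in $L^1$. The integrand of $I_N(h_N)$ lies between $0$ and $a_N$, and converges in measure to $\cR_*(h_\beta\mid r)$. Since $(a_N)$ is uniformly integrable, $I_N(h_N)\to\psi_r(\beta)$.

\subsubsection{Lower bound}
Let $h_N\le r_N$ attain $\psi_N(\beta)$. By uniform integrability, any subsequence has a further subsequence that converges weakly in $L^1$, and the limit $h$ lies in $\mathcal K_\beta$. For bounded $\theta\le0$ we have $0\le-\Lambda_N(r_N,\theta)\le a_N$, and therefore
\[
I_N(h_N)\ge\int[\theta h_N-\Lambda_N(r_N,\theta)]\longrightarrow\int[\theta h-\Lambda(r,\theta)].
\]
By \eqref{sup}, $\liminf_N\psi_N(\beta)\ge\psi_r(\beta)$.

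\subsubsection{Conclusion}
For $\beta>0$, apply Theorem~\ref{t:main} with $t=\beta s_N\to\infty$. Since $\Xi\le N=o(N^2\rho_N)$, all limit points of $-[\rho_N\binom N2]^{-1}\log\P(\lambda_N\le\beta s_N)$ lie between $(1-\eps)\psi_r(\beta)$ and $\psi_r((1-\eps)\beta)$. Let $\eps\downarrow0$. For $\beta=0$ the event is that the graph is empty. Its probability is $\exp(-\frac12N^2\rho_N\int a_N)$, and $\int a_N\to I_r(0)=\psi_r(0)$.\qed

\section{Proof of theorems for upward LDP}\label{s:pfup}

By Theorem~\ref{t:main}, the task is to compute $\Xi$. Section~\ref{s:two} contains two deterministic lemmas, which are used in Section~\ref{s:pfup1} to show that single vertices dominate. Section~\ref{s:pfup2} deals with the rate function.

\subsection{Two deterministic lemmas}\label{s:two}

The first lemma takes the place of non-negative definiteness.

\begin{lemma}\label{l:usc}
Let $r\in L^2$ have a bounded degree function. Then $C_r\ge\|d_r\|_\infty$. If kernels $h_N$ satisfy $\|h_N-r\|_2\to0$ and $\|d_{h_N}\|_\infty\le D$, then $\limsup_N\|\cL_{h_N}\|\le\max\{C_r,D\}$.
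\end{lemma}

\begin{proof}
For the first claim, test $\cL_r$ on $u=|U|^{-1/2}\mathbf 1_U$, where $d_r$ is nearly maximal on $U$ and $|U|\downarrow0$. Then $\langle u,\cT_ru\rangle\le\|r\mathbf 1_{U\times U}\|_2\to0$.

For the second claim, take unit vectors $u_N$ with $\langle u_N,\cL_{h_N}u_N\rangle\ge\|\cL_{h_N}\|-1/N$. Passing to a subsequence, write $u_N=u+v_N$ with $v_N\to0$ weakly. Then $\|v_N\|_2^2\to1-\|u\|_2^2$. We have $\cT_{h_N}\to\cT_r$ in norm, and $d_{h_N}\to d_r$ boundedly and in measure. So $\cL_{h_N}u\to\cL_ru$ in $L^2$. Since $\cT_r$ is compact, also $\cT_{h_N}v_N\to0$ in $L^2$. Hence
\[
\langle u_N,\cL_{h_N}u_N\rangle=\langle u,\cL_ru\rangle+\langle v_N,d_{h_N}v_N\rangle+o(1)\le C_r\|u\|_2^2+D(1-\|u\|_2^2)+o(1).\qedhere
\]
\end{proof}

For a convex function $\Gamma$ on $[0,\infty)$ with $\Gamma(0)=0$, write $\Gamma^*(\beta)=\sup_{\theta\ge0}[\theta\beta-\Gamma(\theta)]$.

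\begin{lemma}\label{l:leg}
Let $\beta_2<\beta_1$, $\gamma\ge0$, $\eta\in[0,1]$ and $\Theta=(\gamma+2)/(\beta_1-\beta_2)$. If $\Gamma_1^*(\beta_1)\le\gamma$ and $\Gamma_2\ge\Gamma_1-\eta$ on $[0,\Theta]$, then $\Gamma_2^*(\beta_2)\le\gamma+\eta$.
\end{lemma}

\begin{proof}
On $[0,\Theta]$, the concave function $\theta\beta_2-\Gamma_2(\theta)$ is at most $\gamma+\eta-\theta(\beta_1-\beta_2)$. It vanishes at $0$ and is negative at $\Theta$, so it stays negative beyond $\Theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:up}}\label{s:pfup1}

By \eqref{U}, $\|d_{r_N}\|_\infty\le\|d_r\|_\infty+\delta_N$. So Lemma~\ref{l:usc} gives
\begin{equation}\label{mean}
\limsup_{N\to\infty}\|L(p)\|/s_N\le C_r<\infty.
\end{equation}
Let $r_{N,i}$ be the $i$-th row of $r_N$, and put
\[
\Gamma_{N,i}(\theta)=\int\dd y\,\Lambda_N(r_{N,i}(y),\theta),\qquad\Gamma_x(\theta)=\int\dd y\,\Lambda(r(x,y),\theta).
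\]
Then $J_r(x,\beta)=\Gamma_x^*(\beta)$. Applying \eqref{gibbs} with a constant tilt of the pairs that contain $i$, we get the Legendre duality
\begin{equation}\label{single}
\Psi^+_{\{i\}}(\beta s_N)=s_N\,\Gamma^*_{N,i}(\beta).
\end{equation}
For $\theta\in[0,\Theta]$, both $\Lambda$ and $\Lambda_N$ are $\e^\Theta$-Lipschitz in $b$. They coincide in the dense regime, and $0\le\Lambda-\Lambda_N\le\rho_N\e^{2\Theta}b^2$ in the sparse regime. We will also use Pinsker's inequality,
\begin{equation}\label{pinsker}
\sum_{i\ne j}(q_{ij}-p_{ij})^2\le H(q).
\end{equation}

\subsubsection{Upper bound on $\Xi$}
Let $C_r<\beta_2<\beta_1<\beta$. Suppose that $\Psi^+(\beta s_N)\le\gamma s_N$ along a subsequence, with $\gamma<\infty$, and let $q=\rho_Nh_N$ attain $\Psi^+(\beta s_N)$. By \eqref{pinsker}, $\|h_N-r_N\|_2^2\le\gamma/s_N\to0$. Since $\|\cL_{h_N}\|\ge\beta$, Lemma~\ref{l:usc} shows that $\|d_{h_N}\|_\infty>\beta_1$ for large $N$. By \eqref{single}, some vertex $i$ then has $\Gamma_{N,i}^*(\beta_1)\le\gamma$.

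By \eqref{U}, we can choose $x=x_N$ with $\|r_{N,i}-r(x,\cdot)\|_1\le\delta_N+1/N$ and $J_r(x,\beta_2)\ge\hpsi_r(\beta_2)$. Then $\Gamma_x\ge\Gamma_{N,i}-o(1)$ uniformly on compact intervals. Lemma~\ref{l:leg} gives $\hpsi_r(\beta_2)\le\gamma$. With \eqref{xi}, we conclude that
\begin{equation}\label{xiup}
\limsup_{N\to\infty}s_N^{-1}\log\Xi(\beta s_N)\le\kappa-\hpsi_r(\beta-),\qquad\beta>C_r.
\end{equation}

\subsubsection{Lower bound on $\Xi$}
Let $\beta_1>\beta$, $\hpsi_r(\beta_1)<\gamma<\infty$ and $\eta\in(0,1)$. The set $U=\{x\colon J_r(x,\beta_1)<\gamma\}$ has positive measure. For every $\Theta$,
\[
\int\dd x\,\sup_{\theta\in[0,\Theta]}\big|\Gamma_{N,\lceil Nx\rceil}(\theta)-\Gamma_x(\theta)\big|\longrightarrow0.
\]
By Lemma~\ref{l:leg}, for large $N$ at least $N|U|/2$ vertices $i$ satisfy $\Gamma^*_{N,i}(\beta)\le\gamma+\eta$. Taking the family of singletons in the definition of $\Xi$ and using \eqref{single}, we obtain
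\begin{equation}\label{xilow}
\liminf_{N\to\infty}s_N^{-1}\log\Xi(\beta s_N)\ge\kappa-\hpsi_r(\beta+).
\end{equation}

\subsubsection{Proof of (i)}
Let $\beta>C_r$ and $t=\beta s_N\to\infty$. By \eqref{mean}, the terms $\Psi^-$ in \eqref{main} vanish when $\eps$ is small and $N$ is large. So \eqref{xiup}--\eqref{xilow} give \eqref{up2}, together with its version for one-sided limits. To deduce \eqref{up1}, use $\frac12\min\{1,z\}\le1-\e^{-z}\le\min\{1,z\}$ and
\[
\P(\lambda_N>t)\le\P(\lambda_N\ge t)\le\P(\lambda_N>(1-\eps)t).
\]

\subsubsection{Proof of (ii)}
Put $\theta_N=\log(\tau_N/s_N)$. Then $\theta_N\to\infty$, $\tau_N\theta_N\sim\log N$ and $\tau_N\gg\sqrt{\log N}$. By \eqref{mean}, $\|L(p)\|=O(s_N)=o(\tau_N)$. As in (i), it suffices to show that $\Xi(\beta\tau_N)=N^{1-\beta+o(1)}$ for every $\beta>0$.

Suppose that $\|L(q)\|\ge\beta\tau_N$ and $H(q)\le\beta\log N$. By \eqref{pinsker}, the off-diagonal part of $L(q)$ has norm $O(s_N+\sqrt{\log N})=o(\tau_N)$. So some degree of $q$ is at least $(\beta-o(1))\tau_N$. Tilting that row by $\theta_N$ in \eqref{gibbs} gives
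\[
H(q)\ge(\beta-o(1))\tau_N\theta_N-O(s_N\e^{\theta_N})=(\beta-o(1))\log N.
\]
The upper bound on $\Xi$ follows from \eqref{xi}.

Conversely, since $r\ne0$, there is a $c>0$ such that, for large $N$, at least $cN$ rows contain $k=\lceil cN\rceil$ entries $p_{ij}\ge c\rho_N$. In such a row $i$, replace these entries by $\max\{p_{ij},\beta\tau_N/k\}$. Since $\cR(a\mid b)\le a\log(a/b)$ for $a\ge b$, we get
\[
\Psi^+_{\{i\}}(\beta\tau_N)\le\beta\tau_N\log\frac{\beta\tau_N}{c^2s_N}=(\beta+o(1))\log N.
\]
The family of singletons gives the lower bound on $\Xi$.\qed

\subsection{Proof of Theorem~\ref{t:pup}}\label{s:pfup2}

In the sparse regime, $\Gamma_x(\theta)=d_r(x)(\e^\theta-1)$, which gives (ii). In the dense regime, Hoeffding's lemma gives $\Gamma_x(\theta)\le\theta d_r(x)+\theta^2/8$, so that
\begin{equation}\label{hoeff}
\hpsi_r(\beta)\ge2\big[\beta-\|d_r\|_\infty\big]_+^2.
\end{equation}
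Together with (ii) and Lemma~\ref{l:usc}, this proves (i).

For (iii), note that $r\ge\delta$ almost everywhere and that
\[
\theta\beta-\Gamma_x(\theta)=-\theta(1-\beta)-\int\dd y\,\log\big(r(x,y)+[1-r(x,y)]\e^{-\theta}\big).
\]
For $\beta\le1$, restricting the supremum to $\theta\le\Theta$ therefore changes $J_r(x,\beta)$ by at most $\e^{-\Theta}/\delta$. The restricted supremum is $\Theta$-Lipschitz in $\beta$. So the functions $J_r(x,\cdot)$, for $x$ outside a null set, are equicontinuous on $[0,1]$. It follows that $\hpsi_r$ is continuous there. Since $J_r(x,d_r(x))=0$, it also follows that $\hpsi_r(\|d_r\|_\infty)=0$. Each $J_r(x,\cdot)$ is convex and vanishes at $0$, so $\hpsi_r(\beta)/\beta$ is non-decreasing. With \eqref{hoeff}, this gives strict monotonicity.

Theorem~\ref{t:up}(i) now yields \eqref{up1} on $(C_r,1)$. By monotonicity in $\beta$, it also yields the upper bound at $\beta=1$ when $C_r<1$, and the limit $0$ at $\beta=C_r$ when $C_r=\|d_r\|_\infty<1$. If $\|d_r\|_\infty=1$, then the upper bound at $\beta=1$ is trivial.

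It remains to prove the lower bound at $\beta=1$. A vertex adjacent to all others forces $\lambda_N=N$, so $\P(\lambda_N\ge N)\ge\max_i\prod_{j\ne i}p_{ij}$. With $i=\lceil Nx\rceil$, the function $x\mapsto-N^{-1}\sum_{j\ne i}\log p_{ij}$ converges in $L^1$ to $-\int\dd y\,\log r(x,y)=J_r(x,1)$. Hence $\liminf_NN^{-1}\log\P(\lambda_N\ge N)\ge-\hpsi_r(1)$.\qed

\end{document}
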